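\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{How many trellis states a dense lattice needs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\spanned}{span}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\maketitle

\begin{abstract}
V.~Tarokh and I.~Blake placed the least number of trellis states of a lattice with coding gain $\gamma$ between $\exp(c\gamma)$ and $\exp(\gamma^{1+\e})$. We prove that $\gamma^{O(1)}e^{\pi\gamma}$ states suffice, and obtain the corresponding bound for lattices of a given dimension $n$. In particular, packing density $2^{-n}$ is attained with $n^{O(1)}2^{n/2}$ states. None of these exponents can be lowered unless the Minkowski--Hlawka bound can be improved exponentially. For multiple packings the same exponents are shown to be exact, with no hypothesis, in the limit of large multiplicity.
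\end{abstract}

\section{Introduction}

Let $\La$ be a lattice of full rank in $\R^n$, with covolume $\det\La$ and Euclidean first minimum $\lambda_1(\La)$. Its \emph{coding gain}, or Hermite invariant, is
\[ \gamma(\La)=\frac{\lambda_1(\La)^2}{(\det\La)^{2/n}}\,. \]
We say that $\La$ is \emph{aligned} if it has a nonzero point on every coordinate axis. Any lattice with $n$ pairwise orthogonal nonzero vectors, for instance any lattice with a rational Gram matrix, can be rotated into such a position. For $0\leq i\leq j\leq n$ put
\[ \La_{i,j}=\La\cap\spanned_\R(\vec e_{i+1},\ldots,\vec e_j), \]
where $\vec e_1,\ldots,\vec e_n$ is the standard basis.

\begin{definition} \label{def:states}
Let $\La$ be aligned. The indices
\begin{align*}
  s_k&=[\La:\La_{0,k}\oplus\La_{k,n}], & 0&\leq k\leq n, \\
  b_k&=[\La:\La_{0,k-1}\oplus\La_{k-1,k}\oplus\La_{k,n}], & 1&\leq k\leq n,
\end{align*}
are called the \emph{number of states} and the \emph{number of branches} of $\La$ at level $k$.
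\end{definition}

Thus $s_0=s_n=1$ and $s_k\leq b_k$. These numbers count the vertices and the edges in the minimal trellis of $\La$, a graph introduced by G.~D.~Forney (see \cite{forney_coset}, \cite{forney_dlp}). Given this graph, the Viterbi algorithm finds a lattice point nearest to any point of $\R^n$ in $O(b_1+\ldots+b_n)$ arithmetic operations and roundings. So one asks how small the trellis can be when the gain is prescribed.

\begin{definition} \label{def:functions}
The infimum of $(s_1+\ldots+s_n)/n$ (resp. of $(b_1+\ldots+b_n)/n$) over the aligned lattices of all dimensions with $\gamma(\La)\geq\gamma$ is denoted by $\cS(\gamma)$ (resp. $\cB(\gamma)$). The infimum of $\max_ks_k$ over such lattices of a fixed dimension $n$ is denoted by $S(n,\gamma)$.
\end{definition}

The problem of finding the growth of $\cS(\gamma)$ and $\cB(\gamma)$ was taken up by V.~Tarokh and I.~Blake in \cite{tarokh_blake_I}, \cite{tarokh_blake_II}. They proved a lower bound exponential in $\gamma$, and an upper bound $\exp(\gamma^{1+\e})$ for arbitrarily large $\gamma$. Bounds for the trellis of a given lattice were obtained afterwards in \cite{tarokh_vardy} and \cite{banihashemi_blake}. Our aim is the bound $\gamma^{O(1)}e^{\pi\gamma}$. We derive it from a statement about the whole profile $(s_1,\ldots,s_{n-1})$. Every profile satisfies a certain system of inequalities containing Hermite's constants. If these constants are replaced by their Minkowski--Hlawka lower bounds, then every solution of the system bounds, up to a polynomial factor, the profile of a lattice with the required gain.

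Section \ref{sec:chains} contains the inequalities. In Sections \ref{sec:intervals} and \ref{sec:realization} we prove the converse just described, and in Section \ref{sec:constant} we solve the system for constant profiles. Section \ref{sec:multiple} is devoted to multiple packings, for which Hermite's constants are not needed. The main Theorems are collected in Section \ref{sec:main}.

\section{Forney's inequality and its generalization} \label{sec:chains}

By a \emph{chain} we mean a sequence of integers $0=k_0<k_1<\ldots<k_r=n$ with $r\geq1$. The differences $\ell_\nu=k_\nu-k_{\nu-1}$ are its \emph{steps}. Empty products are equal to $1$.

Let $\omega_\ell$ be the volume of the unit ball in $\R^\ell$, and let
\[ v_\ell(\gamma)=\omega_\ell\gamma^{\ell/2}. \]
Stirling's formula gives
\begin{equation} \label{eq:stirling}
  \ell^{-1/2}\Big(\frac{2\pi e}{\ell}\Big)^{\ell/2}\ll\omega_\ell\leq\Big(\frac{2\pi e}{\ell}\Big)^{\ell/2}.
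\end{equation}
Hermite's constant $\gamma_\ell$ is the largest gain in dimension $\ell$. Put
\[ \varkappa=\limsup_{\ell\to\infty}\frac{2\pi e\gamma_\ell}{\ell}\,. \]
By the Minkowski--Hlawka theorem and the Kabatiansky--Levenshtein bound (see \cite{kabatiansky_levenshtein} and \cite[Chapter 1]{conway_sloane}),
\begin{equation} \label{eq:kappa}
  1\leq\varkappa\leq1.744.
\end{equation}
The inequality $\varkappa>1$ would mean that for some $c>1/2$ there are lattice sphere packings of density at least $c^\ell$ in infinitely many dimensions $\ell$.

Together with the ordinary gain we shall use its analogue for multiple packings.

\begin{definition} \label{def:multiple}
Let $m$ be a positive integer. The largest $\gamma$ such that every open ball of radius $\sqrt\gamma\,(\det\La)^{1/n}$ contains at most $m$ points of $\La$ is called the \emph{$m$-fold gain} of $\La$ and is denoted by $\gamma^{(m)}(\La)$. Replacing $\gamma(\La)$ by $\gamma^{(m)}(\La)$ in Definition \ref{def:functions} we obtain the functions $\cS^{(m)}(\gamma)$ and $S^{(m)}(n,\gamma)$.
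\end{definition}

In the language of coding theory, $\gamma^{(m)}$ is the normalized squared radius of list decoding with lists of size $m$. Note that $\gamma^{(1)}(\La)=\gamma(\La)/4$.

\begin{proposition} \label{prop:chain}
For every aligned lattice and every chain,
\[ \prod_{\nu=1}^r\det\La_{k_{\nu-1},k_\nu}\leq\det\La\cdot\prod_{\nu=1}^{r-1}s_{k_\nu}. \]
\end{proposition}

\begin{proof}
A point $\vec x\in\La$ belongs to $\La_{0,k}\oplus\La_{k,n}$ exactly when its truncation $(x_1,\ldots,x_k,0,\ldots,0)$ belongs to $\La$. Hence the intersection of these subgroups over $k=k_1,\ldots,k_{r-1}$ is the orthogonal sum of the lattices $\La_{k_{\nu-1},k_\nu}$. The index of an intersection does not exceed the product of the indices.
\end{proof}

\begin{corollary} \label{cor:chain}
Let $\La$ be aligned. For every chain,
\begin{align}
  \prod_{\nu=1}^{r-1}s_{k_\nu}&\geq\prod_{\nu=1}^r\Big(\frac{\gamma}{\gamma_{\ell_\nu}}\Big)^{\ell_\nu/2} && \text{if }\ \gamma(\La)\geq\gamma, \label{eq:chain_hermite} \\
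  \prod_{\nu=1}^{r-1}s_{k_\nu}&\geq\prod_{\nu=1}^r\frac{v_{\ell_\nu}(\gamma)}{m} && \text{if }\ \gamma^{(m)}(\La)\geq\gamma. \label{eq:chain_multiple}
\end{align}
\end{corollary}

\begin{proof}
Assume that $\det\La=1$, and let $\Gamma$ be a sublattice of rank $\ell$. In the first case $\gamma\leq\lambda_1(\Gamma)^2\leq\gamma_\ell(\det\Gamma)^{2/\ell}$. In the second case let the centre of a ball of radius $\sqrt\gamma$ run over a fundamental domain of $\Gamma$ in $\spanned_\R\Gamma$. The mean number of points of $\Gamma$ in the ball is $v_\ell(\gamma)/\det\Gamma$, and it is at most $m$. Now apply Proposition \ref{prop:chain}.
\end{proof}

\begin{corollary} \label{cor:mean}
Let $\La$ be aligned and let $1\leq\ell\leq n$. Then $(s_1+\ldots+s_n)/n$ is at least $(\gamma/\gamma_\ell)^{\ell/2}$ if $\gamma(\La)\geq\gamma$, and at least $v_\ell(\gamma)/m^2$ if $\gamma^{(m)}(\La)\geq\gamma$.
\end{corollary}

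\begin{proof}
Let $f(j)$ be the factor contributed by a step $j$ to \eqref{eq:chain_hermite} or \eqref{eq:chain_multiple}, respectively. For each residue class modulo $\ell$ take the chain whose inner points are all the elements of this class in $\{1,\ldots,n-1\}$. Multiplying the resulting $\ell$ inequalities we get
\[ s_1\cdots s_n\geq f(\ell)^{n-\ell+1}\prod_{j=1}^{\ell-1}f(j)f(\ell-j). \]
The orthogonal sum of two optimal lattices with equal minima shows that $\gamma_j^j\gamma_{\ell-j}^{\ell-j}\leq\gamma_\ell^\ell$. Further, $v_j(\gamma)v_{\ell-j}(\gamma)\geq v_\ell(\gamma)$, because a ball lies in the product of its projections. So $f(\ell)$ and each product $f(j)f(\ell-j)$ are at least as large as the claimed bound, and the inequality between the arithmetic and the geometric means finishes the proof.
\end{proof}

These lower bounds follow known lines. For $r=2$, \eqref{eq:chain_hermite} is Forney's density/length profile bound \cite{forney_dlp}. The first bound of Corollary \ref{cor:mean} is essentially that of Tarokh and Blake. Arbitrary chains were used for block codes by A.~Lafourcade and A.~Vardy \cite{lafourcade_vardy}.

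\section{Chains in terms of systems of intervals} \label{sec:intervals}

Our lattices will be defined by congruences, each involving only an interval of consecutive coordinates. Few of these intervals may pass through a given level, while many of them must meet the support of any short vector. The next statement shows that inequalities for chains suffice to reconcile the two demands.

\begin{proposition} \label{prop:intervals}
Let $M$, $u_1,\ldots,u_{n-1}$ and $w_1\leq\ldots\leq w_n$ be nonnegative integers, and put $u_0=w_0=0$. Suppose that for every chain
\begin{equation} \label{eq:integer_chain}
  \sum_{\nu=1}^rw_{\ell_\nu}\leq M+\sum_{\nu=1}^{r-1}u_{k_\nu}.
\end{equation}
Then there is a sequence $(I_c)$ of at most $M$ nonempty intervals in $\{1,\ldots,n\}$, not necessarily distinct, such that
\begin{itemize}
  \item[\textup{(a)}] both endpoints of $I_c$ are non-decreasing in $c$;
  \item[\textup{(b)}] at most $u_k$ of the $I_c$ contain both $k$ and $k+1$;
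  \item[\textup{(c)}] every interval with $\ell$ elements meets at least $w_\ell$ of the $I_c$.
\end{itemize}
If, moreover, $w_{\ell+1}\leq w_\ell+w_1$ for all $\ell<n$, then also
\begin{itemize}
  \item[\textup{(d)}] at most $u_{k-1}+w_1$ of the $I_c$ contain $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A(0)=0$ and
\[ A(j)=\max_{0\leq i<j}\big(A(i)-u_i+w_{j-i}\big),\qquad B(i)=\min_{i\leq j\leq n}\big(A(j)-w_{j-i}\big). \]
Unfolding the recursion we see that $A(n)$ is the maximum of $\sum w_{\ell_\nu}-\sum u_{k_\nu}$ over all chains, so $A(n)\leq M$. Since $w_\ell$ is non-decreasing, so are $A$ and $B$. The two definitions also give
\begin{equation} \label{eq:A_and_B}
  A(i)-u_i\leq B(i)\leq A(i)\quad(0\leq i<n),\qquad B(0)=0,\qquad B(n)=A(n).
\end{equation}
For $c=1,\ldots,A(n)$ let
\[ I_c=\big\{\,k\in\{1,\ldots,n\}\ \big|\ B(k-1)<c\leq A(k)\,\big\}. \]
By monotonicity this is an interval. It contains the least $k$ with $A(k)\geq c$, since for this $k$ we have $B(k-1)\leq A(k-1)<c$. Hence that $k$ is its left endpoint, and its right endpoint is the largest $k\leq n$ with $B(k-1)<c$. This gives (a).

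The interval $I_c$ contains $k$ and $k+1$ if and only if $B(k)<c\leq A(k)$, so (b) follows from \eqref{eq:A_and_B}. It meets $\{i+1,\ldots,j\}$ if and only if $B(i)<c\leq A(j)$, and $A(j)-B(i)\geq w_{j-i}$. This gives (c).

Finally, let $i<k$ be such that $A(k)=A(i)-u_i+w_{k-i}$. If $i=k-1$, then $A(k)\leq A(k-1)+w_1$. If $i<k-1$, the same follows from the additional hypothesis $w_{k-i}\leq w_{k-1-i}+w_1$. Thus $A(k)-B(k-1)\leq u_{k-1}+w_1$, which is (d).
\end{proof}

Given such a system, let us call a nonempty set $J\subset\{1,\ldots,n\}$ \emph{tight} if every $I_c$ which meets its hull $\{\min J,\ldots,\max J\}$ meets $J$ itself. By (c), a tight set whose hull has $\ell$ elements meets at least $w_\ell$ intervals.

\begin{proposition} \label{prop:tight}
Every nonempty $J\subset\{1,\ldots,n\}$ is a disjoint union of tight sets, no two of which meet the same $I_c$.
\end{proposition}

\begin{proof}
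If $J$ is not tight, some $I_c$ lies strictly between two consecutive elements $k<k'$ of $J$. By (a), no interval of the system contains both $k$ and $k'$. Cut $J$ between $k$ and $k'$, and use induction on the size of $J$.
\end{proof}

Now let $p$ be a prime and let $(I_c)$ be any sequence of at most $M$ intervals. For each $c$ take a vector $\vec h_c\in\F_p^n$ vanishing outside $I_c$, and put
\begin{equation} \label{eq:lattice}
  \La=\big\{\,\vec x\in\Z^n\ \big|\ \langle\vec h_c,\vec x\rangle=0\text{ in }\F_p\text{ for all }c\,\big\}.
\end{equation}
The states of this lattice are counted by partial syndromes, as for linear codes in \cite{bcjr} and \cite{wolf}.

\begin{proposition} \label{prop:syndrome}
The lattice \eqref{eq:lattice} is aligned, $\det\La\leq p^M$, and $b_k\leq ps_{k-1}$. If at most $u$ intervals contain both $k$ and $k+1$, then $s_k\leq p^u$.
\end{proposition}

\begin{proof}
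The lattice contains $p\Z^n$ and has index at most $p^M$ in $\Z^n$. The kernel of the map $\vec x\mapsto x_k\bmod p$ on $\La_{k-1,n}$ lies in $\La_{k-1,k}\oplus\La_{k,n}$, whence $b_k\leq ps_{k-1}$.

Let $\vec x'$ be the truncation of $\vec x\in\La$ after the $k$-th coordinate. If $I_c$ does not contain both $k$ and $k+1$, then $\langle\vec h_c,\vec x'\rangle=0$ automatically. So the condition $\vec x'\in\La$ amounts to at most $u$ congruences modulo $p$.
\end{proof}

\section{Lattices with a prescribed state profile} \label{sec:realization}

We choose the vectors $\vec h_c$ at random. Averaging over codes was used to reach the Minkowski--Hlawka bound by J.~Rush \cite{rush} and H.-A.~Loeliger \cite{loeliger}. Random matrices with a band structure are classical for convolutional codes, see D.~Costello \cite{costello}. In our case the shape of the band is supplied by Proposition \ref{prop:intervals}. We have not tried to optimize the powers of $n$.

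\begin{proposition} \label{prop:realization}
Let $\gamma>0$ and $S_1,\ldots,S_{n-1}\geq1$. Suppose that for every chain, including the one with $r=1$,
\begin{equation} \label{eq:hypothesis}
  \prod_{\nu=1}^{r-1}S_{k_\nu}\geq\prod_{\nu=1}^rv_{\ell_\nu}(\gamma).
\end{equation}
Then there is an aligned lattice $\La\subset\R^n$ with $\gamma(\La)\geq\gamma$ and
\[ s_k\leq18n^{13}S_k\quad(1\leq k<n),\qquad b_k\leq2n^3s_{k-1}\quad(1\leq k\leq n). \]
\end{proposition}

\begin{proof}
If $\gamma\leq1$, take $\La=\Z^n$. Let $\gamma>1$. The case $r=1$ of \eqref{eq:hypothesis} says that $v_n(\gamma)\leq1$, and the inscribed cube shows that $\omega_n\geq(4/n)^{n/2}$. Hence $\gamma\leq n/4$ and $n\geq5$.

Take a prime $p$ with $n^3\leq p\leq2n^3$ and put
\[ M=\lceil2n/3\rceil,\qquad K=p^{M/n},\qquad R=K\sqrt\gamma. \]
Since $2/3\leq M/n\leq4/5$, we have $n^2\leq R\leq p^{4/5}\sqrt n/2<p$. Let $N_\ell$ be the number of points of $\Z^\ell$ of length less than $R$. The unit cubes centred at these points lie in a ball of radius $R+\sqrt\ell/2$, so for $\ell\leq n$
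\begin{equation} \label{eq:count}
  N_\ell\leq K^\ell v_\ell(\gamma)\exp\Big(\frac{n^{3/2}}{2R}\Big)\leq e^{1/4}K^\ell v_\ell(\gamma).
\end{equation}
With $Q=3n^5$ define
\[ w_\ell=\min\big(M,\lceil\log_p(n^2N_\ell)\rceil\big),\qquad u_k=\lceil\log_p(Q^2S_k)\rceil. \]
The sequence $w_\ell$ is non-decreasing, and $p^{w_\ell}\leq pn^2N_\ell\leq QK^\ell v_\ell(\gamma)$. Condition \eqref{eq:integer_chain} holds for $r=1$ because $w_n\leq M$. If $r\geq2$, then $r\leq2(r-1)$, and by \eqref{eq:hypothesis}
\[ \prod_{\nu=1}^rp^{w_{\ell_\nu}}\leq Q^rK^n\prod_{\nu=1}^rv_{\ell_\nu}(\gamma)\leq p^M\prod_{\nu=1}^{r-1}Q^2S_{k_\nu}\leq p^M\prod_{\nu=1}^{r-1}p^{u_{k_\nu}}. \]
So Proposition \ref{prop:intervals} provides a system $(I_c)$. Choose each $\vec h_c$ uniformly among the vectors vanishing outside $I_c$, independently for different $c$, and define $\La$ by \eqref{eq:lattice}. For every choice, Proposition \ref{prop:syndrome} gives $\det\La\leq K^n$, $b_k\leq2n^3s_{k-1}$, and $s_k\leq pQ^2S_k\leq18n^{13}S_k$.

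Consider a nonzero $\vec x\in\Z^n$ with $|\vec x|<R$ whose support is tight and has a hull with $\ell$ elements. Its nonzero coordinates remain nonzero modulo $p$, and at least $w_\ell$ intervals meet its support. Therefore $\vec x\in\La$ with probability at most
\[ p^{-w_\ell}\leq p^{-M}+\frac1{n^2N_\ell}\,. \]
There are at most $N_n$ such vectors in all. There are $n(n+1)/2$ possible hulls, and at most $N_\ell$ vectors have a given hull with $\ell$ elements. By \eqref{eq:count}, the expected number of these vectors in $\La$ is at most
\[ N_np^{-M}+\frac{n+1}{2n}\leq e^{1/4}+\frac35<2. \]
They come in pairs $\pm\vec x$, so for some choice of the $\vec h_c$ there are none.

Fix such a choice. If the support of a point of $\La$ is divided as in Proposition \ref{prop:tight}, then the restriction of the point to each part satisfies all the congruences. Hence a shortest nonzero point of $\La$ has tight support. It follows that $\lambda_1(\La)\geq R$, and $\gamma(\La)\geq R^2/K^2=\gamma$.
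\end{proof}

Note that \eqref{eq:hypothesis} is precisely the necessary condition \eqref{eq:chain_hermite} with each $\gamma_\ell$ replaced by $\omega_\ell^{-2/\ell}$.

\section{Constant profiles} \label{sec:constant}

It is convenient to measure the gain on the Minkowski--Hlawka scale, writing
\begin{equation} \label{eq:delta}
  \gamma=\frac{\delta n}{2\pi e}\,,\qquad0<\delta\leq1.
\end{equation}
By \eqref{eq:stirling} and the concavity of the logarithm, for every chain
\begin{equation} \label{eq:concavity}
  \prod_{\nu=1}^rv_{\ell_\nu}(\gamma)\leq\prod_{\nu=1}^r\Big(\frac{\delta n}{\ell_\nu}\Big)^{\ell_\nu/2}\leq(r\delta)^{n/2}.
\end{equation}
This leads to the function
\[ \sigma(\delta)=\max_{r=2,3,\ldots}\frac{\ln(r\delta)}{2(r-1)}\,. \]

\begin{proposition} \label{prop:sigma}
Put $\delta_r=(r+1)^{r-1}/r^r$. If $r\geq2$ and $\delta_r\leq\delta\leq\delta_{r-1}$, then the maximum is attained at $r$. The function $\sigma$ is positive and continuous on $(0,1]$, $\sigma(1)=\frac12\ln2$, and for $\delta<1$
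\begin{equation} \label{eq:sigma_small}
  \frac{\delta}{2e}\leq\sigma(\delta)\leq\frac{\delta}{2e(1-\delta)}\,.
\end{equation}
\end{proposition}

\begin{proof}
The term with index $r+1$ is at least the term with index $r$ if and only if $\delta\leq\delta_r$. The numbers $\delta_r$ decrease from $\delta_1=1$ to zero, as $\delta_{r+1}/\delta_r=(1-(r+1)^{-2})^r$ and $\delta_r<e/(r+1)$. This locates the maximum and proves continuity.

The choice $r=\lceil e/\delta\rceil$ gives the lower bound in \eqref{eq:sigma_small}. For the upper bound note that $\ln(r\delta)\leq r\delta/e$, and that a positive term has $r>1/\delta$, so that $r/(r-1)<1/(1-\delta)$.
\end{proof}

\begin{corollary} \label{cor:constant}
Under \eqref{eq:delta} there is an aligned lattice in $\R^n$ with gain at least $\gamma$, such that for all $k$
\[ s_k\leq18n^{13}e^{n\sigma(\delta)},\qquad b_k\leq36n^{16}e^{n\sigma(\delta)}. \]
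\end{corollary}

\begin{proof}
By \eqref{eq:concavity}, the numbers $S_k=e^{n\sigma(\delta)}$ satisfy \eqref{eq:hypothesis}.
\end{proof}

\section{Multiple packings} \label{sec:multiple}

Let us show that the same exponent suffices to control balls with arbitrary centres. The idea of extracting linearly independent points from a long list belongs to V.~Zyablov and M.~Pinsker \cite{zyablov_pinsker}, and was applied to random lattices by Y.~Zhang and S.~Vatedka \cite{zhang_vatedka}. Our congruences see only a part of the coordinates, so we need independence on separate blocks of coordinates.

\begin{proposition} \label{prop:multiple}
Let $0<\delta<1$ and $\tau>\sigma(\delta)$. There is an $m$ such that for every large $n$ some aligned lattice $\La\subset\R^n$ satisfies
\[ \gamma(\La)\geq\gamma,\qquad\gamma^{(m)}(\La)\geq\gamma,\qquad\max_ks_k\leq e^{\tau n}, \]
where $\gamma$ is given by \eqref{eq:delta}.
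\end{proposition}

\begin{proof}
Choose $\delta'\in(\delta,1)$ and $\e>0$, then $K\geq2$, and then an integer $D\geq2$, so that
\[ \sigma(\delta')+5\e<\tau,\qquad2\e<\ln\frac1{\delta'},\qquad\sqrt\delta+\frac9K\leq\sqrt{\delta'},\qquad\frac{\ln(K\sqrt D)}{D}<\e. \]
Choose integers $0=d_0<d_1<\ldots<d_D$ with
\begin{equation} \label{eq:d_i}
  \e d_{i+1}>(1+d_iD)\ln K,
\end{equation}
and put $m=D^D3^{Dd_D}$. All these numbers stay fixed as $n\to\infty$.

\emph{The construction.} Divide $\{1,\ldots,n\}$ into $D$ consecutive nonempty blocks of at most $\beta=\lceil n/D\rceil$ elements each. Take a prime $p$ with $\ln p=\sqrt n+O(1)$. Put $R=K\sqrt\gamma$ and $R'=R+\sqrt n/2$, and let $N_\ell$ now be the number of points of $\Z^\ell$ of length at most $R'$. The sequence $N_\ell$ is non-decreasing, and $N_{\ell+\ell'}\leq N_\ell N_{\ell'}$. For $\ell\leq2n$, by \eqref{eq:stirling} and the choice of $K$,
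\begin{equation} \label{eq:count_multiple}
  N_\ell\leq\omega_\ell(R+2\sqrt n)^\ell\leq K^\ell\Big(\frac{\delta'n}{\ell}\Big)^{\ell/2}.
\end{equation}
In particular, $N_n\leq K^n$, and $N_\beta\leq e^{\e n}$ for large $n$. Put
\[ M=\Big\lfloor\frac{n\ln K}{\ln p}\Big\rfloor,\qquad u=\Big\lceil\frac{(\sigma(\delta')+3\e)n}{\ln p}\Big\rceil,\qquad w_\ell=\Big\lceil\frac{\e n+\ln N_{\ell\beta}}{\ln p}\Big\rceil\quad(1\leq\ell\leq D). \]
Then $w_\ell\leq w_{\ell+1}\leq w_\ell+w_1$. If $\ell_1+\ldots+\ell_r=D$, then \eqref{eq:count_multiple} and concavity give
\[ \Big(\sum_{\nu=1}^rw_{\ell_\nu}-M\Big)\ln p\leq\Big(\frac12\ln(r\delta')+r\e\Big)n+o(n). \]
For large $n$ the right-hand side is negative if $r=1$, and is less than $(r-1)u\ln p$ if $r\geq2$. So Proposition \ref{prop:intervals} applies with $D$ in place of $n$ and $u_1=\ldots=u_{D-1}=u$. It gives intervals of blocks, which we regard as intervals $I_c$ of coordinates.

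Choose the $\vec h_c$ at random as before and define $\La$ by \eqref{eq:lattice}. Property (d) and Proposition \ref{prop:syndrome} show that $\det\La\leq K^n$ and that for large $n$
\[ s_k\leq p^{u+w_1}\leq e^{(\sigma(\delta')+5\e)n+o(n)}\leq e^{\tau n}. \]
For a nonempty set $J$ of blocks let $c(J)$ be the number of intervals meeting it. Adding the bounds (c) over the tight parts of $J$ given by Proposition \ref{prop:tight}, we obtain
\begin{equation} \label{eq:c_of_J}
  p^{c(J)}\geq e^{\e n}N_{|J|\beta}.
\end{equation}

\emph{The exceptional configurations.} Let $\vec x\in\Z^n$, $0<|\vec x|<R$, and let $J$ be the set of blocks on which $\vec x$ is nonzero. As $R<p$, the probability that $\vec x\in\La$ equals $p^{-c(J)}$. By \eqref{eq:c_of_J}, the expected number of such points in $\La$ is at most $2^De^{-\e n}$.

Next, let $0\leq i<D$, $d=d_i$, $t=d_{i+1}$. By a \emph{configuration of type $i$} we mean a nonempty set $J$ of blocks together with points $\vec z,\vec x_1,\ldots,\vec x_t\in\Z^n$, such that
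\begin{itemize}
  \item $|\vec z|\leq R'$ and $|\vec x_j-\vec z|\leq R'$ for all $j$;
  \item on each block of $J$ the restrictions of $\vec x_1,\ldots,\vec x_t$ are linearly independent over $\R$;
  \item on each of the other blocks they span a space of dimension at most $d$.
\end{itemize}
Fix $J$. There are at most $K^n$ choices of $\vec z$, and then at most $N_{|J|\beta}^t$ choices of the restrictions of the $\vec x_j$ to the union of the blocks of $J$. On any other block there are at most $2^tK^{nd}$ ways to decide which restrictions form a basis of their span and what these restrictions are. The span projects injectively to some set of at most $d$ coordinates, so each remaining restriction has at most $(2R'+1)^d$ possible values. Altogether there are at most
\[ K^{n(1+dD)}N_{|J|\beta}^t\,e^{o(n)} \]
configurations with the given $J$.

By Hadamard's inequality, the minors of order $t$ formed from $\vec x_1,\ldots,\vec x_t$ are at most $(2R')^t$ in absolute value, which is less than $p$ for large $n$. So on each block of $J$ these vectors remain independent modulo $p$. An interval meeting $J$ contains a whole block of $J$. Hence the probability that all the $\vec x_j$ lie in $\La$ is at most $p^{-tc(J)}$. By \eqref{eq:c_of_J} and \eqref{eq:d_i}, the expected number of configurations of type $i$ with all $\vec x_j\in\La$ is at most
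\[ K^{n(1+dD)}e^{-\e tn+o(n)}=o(1). \]
Thus for large $n$ we can fix $\La$ with $\lambda_1(\La)\geq R$ and with no such configuration of any type. In particular, $\gamma(\La)\geq\gamma$.

\emph{The multiplicity.} Let $X_0$ be the set of the points of $\La$ in an open ball of radius $R$ with centre $\vec y$, and suppose it is nonempty. We construct sets $X_0\supset X_1\supset\ldots\supset X_D$, such that $|X_i|\geq|X_0|/D^i$ and there are $i$ blocks on each of which the restriction of $X_i$ has affine dimension at most $d_i$.

Given $X_i$ with $i<D$, let $J$ be the set of the other $D-i$ blocks. Take $\vec a_0\in X_i$. Then choose $\vec a_1,\vec a_2,\ldots\in X_i$, for as long as possible, so that the differences $\vec x_j=\vec a_j-\vec a_0$ are linearly independent on every block of $J$. Fewer than $d_{i+1}$ differences are obtained, for otherwise they would form a configuration of type $i$ with an integer point $\vec z$ nearest to $\vec y-\vec a_0$. When the process stops, each point of $X_i$, restricted to a suitable block of $J$, lies in the affine hull of the restrictions of the chosen points. One block serves at least $|X_i|/D$ points, and we let $X_{i+1}$ consist of them.

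The set $X_D$ has affine dimension at most $Dd_D$. It lies in a ball of radius $R$, and its points are at least $R$ apart. Comparing volumes in its affine hull we get $|X_D|\leq3^{Dd_D}$. Hence $|X_0|\leq m$. Since $R\geq\sqrt\gamma\,(\det\La)^{1/n}$, this means that $\gamma^{(m)}(\La)\geq\gamma$.
\end{proof}

\section{Trellis complexity versus coding gain} \label{sec:main}

In \cite{tarokh_blake_II} Tarokh and Blake showed that $\cS(\gamma)$ grows at least exponentially, and that for each $\e>0$ there are arbitrarily large $\gamma$ with
\[ \cS(\gamma)\leq\cB(\gamma)<\exp(\gamma^{1+\e}). \]
Merely removing $\e$ is not difficult: one can take lattices from codes in the manner of \cite{rush} and bound the number of states by the index in $\Z^n$. That estimate, however, counts every congruence at every level. Corollary \ref{cor:constant} gives an exponent which differs from the one in the lower bound only by the factor $\varkappa$.

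\begin{theorem} \label{t:gain}
As $\gamma\to\infty$,
\[ e^{(\pi/\varkappa-o(1))\gamma}\leq\cS(\gamma)\leq\cB(\gamma)\ll\gamma^{32}e^{\pi\gamma}. \]
\end{theorem}

\begin{proof}
Take $n=\lceil2\pi e\gamma(\gamma+1)\rceil$ in Corollary \ref{cor:constant}. Then $\delta\leq1/(\gamma+1)$, and \eqref{eq:sigma_small} gives $n\sigma(\delta)\leq\pi\gamma/(1-\delta)\leq\pi\gamma+\pi$. This proves the upper bound.

A lattice with gain at least $\gamma$ has dimension at least $(2\pi e/\varkappa-o(1))\gamma$. So Corollary \ref{cor:mean} applies with $\ell=\lfloor2\pi\gamma/\varkappa\rfloor$, for which $\gamma/\gamma_\ell\geq e-o(1)$.
\end{proof}

When the dimension is prescribed, the two bounds are again given by one function.

\begin{theorem} \label{t:dimension}
Let $0<\delta\leq1$ be fixed. As $n\to\infty$,
\[ \sigma(\delta/\varkappa)\,n-o(n)\leq\ln S\Big(n,\frac{\delta n}{2\pi e}\Big)\leq\sigma(\delta)\,n+O(\ln n). \]
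\end{theorem}

\begin{proof}
The upper bound is Corollary \ref{cor:constant}. For the lower one, fix $r\geq2$ and apply \eqref{eq:chain_hermite} to a chain with steps $n/r+O(1)$. We get $(\max_ks_k)^{r-1}\geq(r\delta/\varkappa-o(1))^{n/2}$. Now choose the best $r$.
\end{proof}

By Proposition \ref{prop:sigma}, Forney's inequality, which is the case $r=2$, accounts for $\sigma(\delta)$ only when $\delta\geq3/4$. Three steps are needed for $16/27<\delta<3/4$, and each further $r$ has its own range.

For block codes, the trade-off between distance and trellis complexity was studied by B.~Kudryashov and T.~Zakharova \cite{kudryashov_zakharova} and, near the Gilbert--Varshamov bound, by V.~Zyablov and V.~Sidorenko \cite{zyablov_sidorenko}. For lattices at the Minkowski--Hlawka bound we can control all the levels at once. Put $H(x)=-x\ln x-(1-x)\ln(1-x)$.

\begin{theorem} \label{t:hlawka}
For every $n$ there is an aligned lattice in $\R^n$ with sphere packing density at least $2^{-n}$, such that
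\[ s_k\ll n^{14}e^{nH(k/n)/2}\quad(1\leq k<n),\qquad b_1+\ldots+b_n\ll n^{18}2^{n/2}. \]
Every aligned lattice of such density has $s_k\geq\varkappa^{-n/2}e^{nH(k/n)/2-o(n)}$, uniformly in $k$.
\end{theorem}

\begin{proof}
The density of $\La$ equals $2^{-n}v_n(\gamma(\La))$, so the required gain is $\gamma=\omega_n^{-2/n}$. Put $C=(2\pi e/n)^{n/2}/\omega_n$. By \eqref{eq:stirling} we have $1\leq C\ll\sqrt n$, and for every chain
\[ \prod_{\nu=1}^rv_{\ell_\nu}(\gamma)\leq C\prod_{\nu=1}^r\Big(\frac n{\ell_\nu}\Big)^{\ell_\nu/2}\leq C\prod_{\nu=1}^{r-1}e^{nH(k_\nu/n)/2}. \]
The second inequality is the subadditivity of entropy: if $\xi$ is uniform on $\{1,\ldots,n\}$, then the step containing $\xi$ is determined by the indicators of the events $\xi\leq k_\nu$. Since also $v_n(\gamma)=1$, Proposition \ref{prop:realization} applies with $S_k=Ce^{nH(k/n)/2}$.

For the converse use \eqref{eq:chain_hermite} with $r=2$. Here $\gamma\geq n/(2\pi e)$, and for each $\e>0$ we have $\gamma_\ell^{\ell/2}\ll_\e((\varkappa+\e)\ell/(2\pi e))^{\ell/2}$ for all $\ell$.
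\end{proof}

We do not prove that the upper bounds in Theorems \ref{t:gain}--\ref{t:hlawka} have the optimal exponents. They do if $\varkappa=1$. Equivalently, lowering any of them by an exponential factor would improve the Minkowski--Hlawka bound by an exponential factor in infinitely many dimensions. With no hypothesis, \eqref{eq:kappa} places all the limit points of $\gamma^{-1}\ln\cS(\gamma)$ in $[1.8,\pi]$.

For multiple packings the unknown constant $\varkappa$ disappears, and the exponents are determined exactly.

\begin{theorem} \label{t:multiple}
Let $\e>0$ and $0<\delta<1$, and let $m$ be fixed and large enough in terms of $\e$ and $\delta$. Then for all sufficiently large $n$ and $\gamma$
\[ \bigg|\frac1n\ln S^{(m)}\Big(n,\frac{\delta n}{2\pi e}\Big)-\sigma(\delta)\bigg|\leq\e,\qquad\bigg|\frac{\ln\cS^{(m)}(\gamma)}{\gamma}-\pi\bigg|\leq\e. \]
\end{theorem}

\begin{proof}
As $\gamma^{(m)}(\La)$ is non-decreasing in $m$, the upper bound for $S^{(m)}$ follows from Proposition \ref{prop:multiple}. For $\cS^{(m)}$ apply the same Proposition with a small fixed $\eta$ in place of $\delta$, with $\tau=\eta/(2e(1-2\eta))$, and with $n=\lceil2\pi e\gamma/\eta\rceil$. Then $\tau>\sigma(\eta)$ by \eqref{eq:sigma_small}, and $\tau n=\pi\gamma/(1-2\eta)+O(1)$.

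For a chain with $r$ steps $n/r+O(1)$, the inequalities \eqref{eq:chain_multiple} and \eqref{eq:stirling} give $(\max_ks_k)^{r-1}\geq(r\delta)^{n/2}e^{-o(n)}$. The best $r$ yields the lower bound for $S^{(m)}$.

Finally, by \eqref{eq:stirling} we have $v_j(\gamma)\gg\sqrt\gamma$ for $1\leq j\leq2\pi\gamma$. An aligned lattice in $\R^n$ with $\gamma^{(m)}(\La)\geq\gamma$ has $v_n(\gamma)\leq m$, by \eqref{eq:chain_multiple} with $r=1$. So $n>2\pi\gamma$ once $\gamma$ is large. Corollary \ref{cor:mean} with $\ell=\lfloor2\pi\gamma\rfloor$ now gives $\cS^{(m)}(\gamma)\gg m^{-2}\gamma^{-1/2}e^{\pi\gamma}$.
\end{proof}

\end{document}
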